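\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{bm}
\def\vect#1{\bm{\mathrm{#1}}}
\def\Re{\mathrm{Re}\,}
\def\Im{\mathrm{Im}\,}
\def\Fh{F_{\vect{h}}}
\def\Fm{F_{-\vect{h}}}

\begin{document}

\title{Extinction-free holographic determination of complex structure factors in imperfect crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an exact sum rule for x-ray standing waves and Kossel lines in the two-beam dynamical theory of a crystal with an arbitrary, unknown displacement field. A linear projection of the hologram gives the real part of the structure factor, free of extinction, for emitters at any depth. The defects affect the imaginary part through a single real number. We obtain this number from the measured reflectivity, with an explicit error that vanishes with the escape depth of the signal. Modulus and phase then follow without fitting a line shape and without knowledge of the mosaic structure or the angular resolution.
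\end{abstract}

\maketitle

X-ray diffraction measures the moduli of the structure factors and leaves their phases undetermined. When the scattering is strong even the moduli are uncertain, because extinction lowers the diffracted intensity by an amount that depends on the defects of the sample. An atom inside the crystal removes the first difficulty: acting as a source or as a detector, it records the interference of a direct and a diffracted wave. The second difficulty remains, and quantitative phases of structure factors have so far relied on a model of the crystal's perfection or on the neglect of multiple scattering.

An inside source produces Kossel lines \cite{Laue} and an inside detector produces the standing-wave signal \cite{Batterman}, the two being related by reciprocity. For perfect crystals, Hutton, Trammell and Hannon showed that the phase survives instrumental smearing of the line \cite{Hutton}, and Bedzyk and Materlik measured phases with standing waves \cite{Bedzyk}. The most complete determinations are those of Faigel, Bortel, Tegze and coworkers \cite{Faigel,Bortel}, who fitted up to about a hundred lines with broadened perfect-crystal profiles. They note that the phases may be lost in imperfect crystals \cite{Bortel}. The yield from a deformed crystal was formulated by Afanas'ev and Kohn \cite{Afanasev}. In that setting a surface-sensitive yield, combined with the reflectivity, is known to give the phase of the reflected \emph{wave} \cite{Vartanyants}. That analysis treats deformations that depend on depth alone, and it proceeds point by point along the rocking curve.

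X-ray fluorescence holography \cite{Tegze,Gog} suggests a more direct route. Marchesini \textit{et al.} \cite{Marchesini} projected the measured pattern onto the kinematic hologram of one reciprocal lattice point. They found that the real part of the projection is proportional to that of the structure factor, while the imaginary part is contaminated by the object term. The two normalization functions were left open, so the outcome was the sign of the real part. Later kinematic treatments fitted the hologram \cite{Chukhovskii} or the tails of the lines \cite{Tolkiehn}, and extinction was shown to distort the holograms of mosaic crystals \cite{Korecki}.

In this paper we show that a projection of this type gives the whole complex structure factor, in absolute units, with multiple scattering included to all orders and for any displacement field. We first prove a sum rule, Eq.~(\ref{sum}), which fixes the normalization and confines the effect of the defects to one real number. We then obtain this number from the reflectivity, which leads to the main result, Eqs.~(\ref{main})--(\ref{surface}). For deep emitters we show that it can be suppressed instead by narrowing the beam. We borrow the kernel from Ref.~\cite{Marchesini}, the subtraction of the reflectivity from Ref.~\cite{Vartanyants}, the link between causality and sum rules from dispersion theory \cite{Toll}, and the idea of a retarded Bragg response from work on pulses \cite{Shvydko}. To our knowledge the resulting identities and bounds, valid for every deformation, are new.

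Let the crystal fill the half space $z>0$, with $\vect{r}=(\vect{\rho},z)$. Near the reflection $\vect{h}$, the amplitudes of the waves traveling along the unit vectors $\vect{s}_0$ and $\vect{s}_h$ obey the Takagi--Taupin equations \cite{Takagi}:
\begin{eqnarray}
\nonumber
(\vect{s}_0\cdot\nabla+\mu/2)E_0&=&i\Fm e^{i\varphi}E_h,\\
\label{TT}
(\vect{s}_h\cdot\nabla+\mu/2-i\epsilon)E_h&=&i\Fh e^{-i\varphi}E_0.
\end{eqnarray}
Here $\epsilon=(k^2-|\vect{k}+\vect{h}|^2)/2k$ is the deviation from the refraction-corrected Bragg condition and $\mu$ is the absorption coefficient. The inverse length $\Fh$ is $-r_e\lambda C/V$ times the structure factor in electron units, where $C$ is the polarization factor and $V$ the cell volume. We write $f=\max(|\Fh|,|\Fm|)$.

The displacement field $\vect{u}$ enters through $\varphi=\vect{h}\cdot\vect{u}(\vect{r})$, which may be any real measurable function. It can describe strain, dislocations, stacking faults or misoriented blocks. Friedel's law is not assumed. We require only
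\begin{equation}
\mu_*\equiv\mu-|\Fm-\Fh^*|>0,
\end{equation}
which holds because a Fourier coefficient of the absorbing density is smaller than its mean.

Let $\gamma_0>0$ and $\gamma_h$ be the $z$ components of $\vect{s}_0$ and $\vect{s}_h$, and put $\beta=|\gamma_h|/\gamma_0$ and $y=z/\gamma_0$. The fields are square integrable. On the surface $E_0=A(\vect{\rho})$, where $A$ is any beam profile with $\int|A|^2d^2\rho=1$. In the Laue case ($\gamma_h>0$) we also have $E_h=0$ there. The reflectivity is $R(\epsilon)=\beta\int|E_h(\vect{\rho},0)|^2d^2\rho$, and it is nonzero only in the Bragg case ($\gamma_h<0$). Incoherent components of the beam, including the two polarizations, are treated separately and added.

The inside-detector hologram is the yield \cite{Afanasev}
\begin{equation}
\label{yield}
Y=\int w\left[|E_0|^2+|E_h|^2+2\Re(Se^{i\varphi}E_0^*E_h)\right]d^3r,
\end{equation}
with
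\begin{equation}
w=\frac{e^{-\nu z}}{\gamma_0\ell},\qquad \ell=\frac{1}{\mu+\nu\gamma_0}.
\end{equation}
The escape depth of the signal is $1/\nu$, and $\ell$ is the mean path of the direct beam to the detected atoms. The normalization makes $Y=1$ in the absence of diffraction. The factor $S$, with $|S|\le1$, is $C$ times the mean of $e^{i\vect{h}\cdot\vect{r}}$ over the emitters in the unit cell. The product $S\Fh$ is the structure factor referred to the emitters, and it is the quantity we seek. For a single emitter at the origin, $S/C$ is its Debye--Waller factor. For Kossel lines the same equations hold, with $\nu$ describing the attenuation of the exciting beam and $R$ taken at the emitted wavelength.

We begin by solving (\ref{TT}) in a form that does not require knowledge of $\varphi$. We use $\langle a,b\rangle=\int a^*b\,d^3r$ with norm $\|\cdot\|$, write $\langle a,b\rangle_w$ when the weight $w$ is included, and denote by $\|\cdot\|_y$ the $L^2$ norm over the plane $z=\gamma_0y$. Split $E_0=U+E_s$, where the reference wave is $U=e^{-\mu y/2}A(\vect{\rho}-y\vect{s}_{0\parallel})$. Integration along the incident rays,
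\begin{equation}
(T\psi)(\vect{r})=\int_0^y e^{-\mu y'/2}\,\psi(\vect{r}-y'\vect{s}_0)\,dy',
\end{equation}
is a bounded operator. The first of Eqs.~(\ref{TT}) gives $E_s=i\Fm Te^{i\varphi}E_h$, and the second becomes
\begin{eqnarray}
\nonumber
&&(B-i\epsilon)E_h=v,\qquad v=i\Fh e^{-i\varphi}U,\\
\label{B}
&&B=\vect{s}_h\cdot\nabla+\mu/2+\Fh\Fm e^{-i\varphi}Te^{i\varphi}.
\end{eqnarray}
Note that $\|v\|^2=\gamma_0|\Fh|^2/\mu$.

For $\psi$ in the domain of $B$, put $\xi=i\Fm Te^{i\varphi}\psi$. We add to $\langle\psi,B\psi\rangle$ the vanishing quantity $\langle\xi,(\vect{s}_0\cdot\nabla+\mu/2)\xi-i\Fm e^{i\varphi}\psi\rangle$ and integrate by parts:
\begin{eqnarray}
\nonumber
2\Re\langle\psi,B\psi\rangle&=&|\gamma_h|\,\|\psi\|_0^2+\mu\left(\|\psi\|^2+\|\xi\|^2\right)\\
\nonumber
&&-2\Re\left[i(\Fm-\Fh^*)\langle\xi,e^{i\varphi}\psi\rangle\right]\\
\label{passive}
&\ge&|\gamma_h|\,\|\psi\|_0^2+\mu_*\|\psi\|^2.
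\end{eqnarray}

The first two terms of $B$ give the damped translations $W(t)\psi(\vect{r})=e^{-\mu t/2}\psi(\vect{r}-t\vect{s}_h)$, with $\psi=0$ outside the crystal. A bounded perturbation of the generator of a strongly continuous semigroup again generates such a semigroup, given by the Dyson series \cite{Pazy}. Therefore $g(t)=e^{-tB}v$ is continuous for $t\ge0$, and $g=\sum_m g^{(m)}$ with $g^{(0)}(t)=W(t)v$ and
\begin{eqnarray}
\nonumber
g^{(m+1)}(t)&=&-\Fh\Fm\int_0^t dt'\,W(t-t')\\
\label{dyson}
&&\times\,e^{-i\varphi}Te^{i\varphi}g^{(m)}(t').
\end{eqnarray}
By (\ref{passive}), $\|g(t)\|\le e^{-\mu_*t/2}\|v\|$, and so
\begin{equation}
\label{causal}
E_h=\int_0^\infty e^{i\epsilon t}g(t)\,dt,\qquad g(0)=v.
\end{equation}
The variable $t$ is the distance traveled in the diffracted direction. Defects and multiple scattering change $g(t)$ for $t>0$, but they cannot change its initial value.

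We now separate the hologram into interference and object terms:
\begin{eqnarray}
\nonumber
Y-1&=&2\Re(SJ_h+J_0)+I_{\text{obj}},\\
\label{split}
I_{\text{obj}}&=&M+N+2\Re(Sc),
\end{eqnarray}
where
\begin{eqnarray}
\nonumber
&&J_h=\langle U,e^{i\varphi}E_h\rangle_w,\qquad J_0=\langle U,E_s\rangle_w,\\
\nonumber
&&M=\langle E_h,E_h\rangle_w,\qquad\ \ N=\langle E_s,E_s\rangle_w,\\
&&c=\langle E_s,e^{i\varphi}E_h\rangle_w.
\end{eqnarray}
By Plancherel's theorem $M$, $N$ and $c$ are integrable in $\epsilon$. A bar will denote the integral $\int d\epsilon/2\pi$.

The terms $J_h$ and $J_0$ are linear in $E_h$. By (\ref{causal}) each has the form $J=\int_0^\infty e^{i\epsilon t}j(t)\,dt$, with a continuous and exponentially decaying $j$:
\begin{eqnarray}
\nonumber
j_h(t)&=&\langle U,e^{i\varphi}g(t)\rangle_w,\\
j_0(t)&=&i\Fm\langle U,Te^{i\varphi}g(t)\rangle_w.
\end{eqnarray}
At $t=0$ we have $e^{i\varphi}g=i\Fh U$, and the displacement field cancels. Since $TU=yU$, $\langle U,U\rangle_w=1$ and $\langle U,yU\rangle_w=\ell$,
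\begin{equation}
\label{initial}
j_h(0)=i\Fh,\qquad j_0(0)=-\ell\Fh\Fm.
\end{equation}

To extract these values we choose an integer $n\ge1$ and a width $\kappa>0$, and define the projection
\begin{equation}
\label{proj}
\mathcal{K}[X]=\int\frac{d\epsilon}{2\pi}\,\frac{X(\epsilon)}{(1+i\epsilon/\kappa)^n}.
\end{equation}
For $n=1$ the kernel is, up to a constant and sign conventions, that of Ref.~\cite{Marchesini}. Its width is now a free parameter and no longer a model of the damping. The kernel equals $\int_0^\infty p(t)e^{-i\epsilon t}dt$, where $p=\kappa^nt^{n-1}e^{-\kappa t}/(n-1)!$ is a probability density. The transform of the twin term $J^*$ is supported on $t\le0$, so Parseval's identity gives
\begin{equation}
\label{lemma}
\mathcal{K}[2\Re J]=\int_0^\infty p(t)j(t)\,dt.
\end{equation}
As $\kappa\to\infty$ this tends to $j(0)$. In the same limit $\mathcal{K}[I_{\text{obj}}]$ tends to $Q\equiv\bar I_{\text{obj}}$, by dominated convergence. We thus arrive at the sum rule
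\begin{equation}
\label{sum}
G\equiv\lim_{\kappa\to\infty}\frac{\mathcal{K}[Y-1]}{i}=S\Fh+i\ell\Fh\Fm-iQ,
\end{equation}
in which $Q$ is real.

Angular or spectral blurring convolves the data with a probability density $P(\epsilon)$. This multiplies $j(t)$ by $\hat P(t)=\int P e^{-i\epsilon t}d\epsilon$, which is continuous and equals 1 at $t=0$, and it leaves $Q$ unchanged. The sum rule therefore holds at any resolution, and the position of the line need not be known exactly.

The real part of (\ref{sum}) is $\Re(S\Fh)-\ell\,\Im(\Fh\Fm)$, for every deformation and every depth. The second term vanishes when Friedel's law holds, and otherwise it is eliminated by using two values of $\ell$. This settles the normalization of the real part and shows that extinction does not affect it.

Can the remaining number $Q$ be found without knowing the defects? It can be related to the reflectivity through the balance of energy. We first check that $\bar R$ is finite. Equations (\ref{B}) and (\ref{passive}) give $\gamma_0R\le2\Re\langle v,E_h\rangle$. Apply the real part of (\ref{lemma}) with $n=1$. The real part of the kernel increases to 1 with $\kappa$, and $|\langle v,g(t)\rangle|\le\|v\|^2$, so that
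\begin{equation}
\label{Rbound}
\bar R\le|\Fh|^2/\mu.
\end{equation}

Next we multiply the equations for $E_s$ and $E_h$ by $wE_s^*$ and $wE_h^*$, take real parts and integrate over the crystal. At each $\epsilon$ this gives
\begin{eqnarray}
\label{balN}
N&=&2\ell\,\Re(i\Fm c),\\
\label{balM}
\sigma M&=&R+2\ell\,\Re(i\Fh^*J_h)-2\ell\,\Re(i\Fh c^*),
\end{eqnarray}
where $R$ arises from the surface term and
\begin{equation}
\sigma=-\frac{\mu+\nu\gamma_h}{\mu+\nu\gamma_0}.
\end{equation}
Put $\eta=2f\ell$, and suppose that $\eta^2<|\sigma|$. Equation (\ref{balN}) implies $N\le\eta|c|$. Together with the Schwarz inequality $|c|^2\le MN$, this yields
\begin{equation}
\label{cN}
|c|\le\eta M,\qquad N\le\eta^2M.
\end{equation}
The last term of (\ref{balM}) is then at most $\eta^2M$ in modulus. Projecting (\ref{balM}) and letting $\kappa\to\infty$, we find from (\ref{initial}) and (\ref{lemma}) that
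\begin{equation}
\label{Mbar}
\bar M\le\frac{\left|\bar R-\ell|\Fh|^2\right|}{|\sigma|-\eta^2}.
\end{equation}

We now use (\ref{balM}) to eliminate $M$ from (\ref{split}). The hologram corrected by the reflectivity becomes
\begin{equation}
\label{Z}
Z\equiv Y-1-R/\sigma=2\Re(S'J_h+J_0)+\delta,
\end{equation}
with $S'=S+i\ell\Fh^*/\sigma$ and
\begin{equation}
\delta=N+2\Re(Sc)-(2\ell/\sigma)\Re(i\Fh c^*).
\end{equation}
By (\ref{cN}), $|\delta|\le[2|S|\eta+\eta^2(1+1/|\sigma|)]M$. Let $H_\kappa=\mathcal{K}[Z]/i$ and $H=\lim_{\kappa\to\infty}H_\kappa$. These quantities are computed from the data and from the known $\mu$, $\nu$ and geometry. Applying (\ref{lemma}) to (\ref{Z}) and using (\ref{Mbar}), we obtain the main result:
\begin{equation}
\label{main}
H=S\Fh+i\ell\left(\Fh\Fm+|\Fh|^2/\sigma\right)-i\bar\delta,
\end{equation}
where $\bar\delta$ is real and $|\bar\delta|\le\Delta$, with
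\begin{equation}
\label{Delta}
\Delta=\left[2|S|\eta+\eta^2\left(1+\frac{1}{|\sigma|}\right)\right]\frac{\left|\bar R-\ell|\Fh|^2\right|}{|\sigma|-\eta^2}.
\end{equation}
The displacement field appears in this bound only through the measured $\bar R$. Blurring changes none of the integrals, so (\ref{main}) also holds at any resolution.

In the Bragg case $\sigma\to\beta$ as the escape depth tends to zero. The corrections in (\ref{main}) are then of first order in $\ell$, and by (\ref{Rbound}) they vanish uniformly over all deformations. For emitters at the surface we are left with
\begin{equation}
\label{surface}
S\Fh=\lim_{\kappa\to\infty}\frac{1}{2\pi i}\int\frac{Y(\epsilon)-1-R(\epsilon)/\beta}{(1+i\epsilon/\kappa)^n}\,d\epsilon.
\end{equation}
Both the modulus and the phase are exact, however strong the extinction. Small escape depths are reached with electron yields or with fluorescence at grazing exit \cite{Vartanyants}. As an illustration, take a symmetric reflection with $|\Fh|=\bar R=f=(5\,\mu\mathrm{m})^{-1}$, $|S|=1$, $\ell=20$~nm and $\mu\ell\ll1$. The two corrections in (\ref{main}) add up to at most about $0.024f$, so the phase of $H$ is correct to $1.5^\circ$. In the Laue case no reflectivity is needed and $\Delta$ is of second order in $\ell$, but the line broadens as $\ell$ decreases.

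Two solvable cases provide a check. In both we take a perfect crystal, a plane wave, a symmetric reflection and $\Fm=\Fh^*$. In the Bragg case with negligible absorption, the reflected amplitude is $\Fh(-\epsilon+i\sqrt{4f^2-\epsilon^2})/2f^2$ for $|\epsilon|<2f$. Outside this range it is $\Fh$ times a real odd function with tail $-1/\epsilon$. The area of $Y-1-R$ at the surface is therefore $-2\pi\,\Im(S\Fh)$ and its tail is $-2\Re(S\Fh)/\epsilon$, as (\ref{surface}) requires. Yet $\bar R=8f/3\pi$ is far below the kinematic value $f^2/2\mu$.

In the Laue case Eqs.~(\ref{TT}) give
\begin{equation}
Y-1=\frac{2\Re\left[iS\Fh(\ell^{-1}+i\epsilon)\right]}{\ell^{-2}+\epsilon^2+4f^2},
\end{equation}
so that $H=\Re(S\Fh)+i\,\Im(S\Fh)/\sqrt{1+\eta^2}$. For imaginary $S\Fh$ and small $\eta$ the error is $\Delta/2$ to leading order. The bound (\ref{Delta}) is thus attained within a factor of two.

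A measurement uses a finite $\kappa$, and we now bound the resulting error in the Bragg case. With $\Gamma=\mu(1+\beta)/2$, induction on (\ref{dyson}) gives
\begin{equation}
\label{terms}
\|g^{(m)}(t)\|_y\le|\Fh|\,e^{-\mu y/2-\Gamma t}\,\frac{[f^2t(y+\beta t)]^m}{(m!)^2}.
\end{equation}
Indeed, $W(t)$ brings the field from $y+\beta t$ to $y$, the exponentials combine to the same factor at every order, and
\begin{equation*}
\int_0^t\!dt'\,t'^m\!\int_0^{y+\beta(t-t')}\!\!\!dy'\,(y'+\beta t')^m\le\frac{[t(y+\beta t)]^{m+1}}{(m+1)^2}.
\end{equation*}
The lowest term is
\begin{eqnarray}
\nonumber
e^{i\varphi}g^{(0)}&=&i\Fh\,e^{-\mu y/2-\Gamma t}\,e^{i[\varphi(\vect{r})-\varphi(\vect{r}-t\vect{s}_h)]}\\
&&\times\,A(\vect{\rho}-y\vect{s}_{0\parallel}-t\vect{a}),
\end{eqnarray}
where $\vect{a}=\vect{s}_{h\parallel}+\beta\vect{s}_{0\parallel}$.

For this estimate we assume that $Y$ and $R$ share a resolution function with $|1-\hat P(t)|\le\omega t$, and that
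\begin{equation}
\Omega=\Gamma+\omega+\sup|\vect{s}_h\cdot\nabla\varphi|+\|\vect{a}\cdot\nabla A\|_0
\end{equation}
is finite. Its terms are the widths due to absorption, resolution, misorientation and beam divergence. Comparing the lowest term with its value at $t=0$, and summing (\ref{terms}) over $m\ge1$, we get
\begin{eqnarray}
\nonumber
&&\|\hat Pe^{i\varphi}g(t)-i\Fh U\|_y\le|\Fh|\,e^{-\mu y/2}D(y,t),\\
&&D=\Omega t+I_0\!\left(2f\sqrt{t(y+\beta t)}\right)-1,
\end{eqnarray}
where $I_0$ is the modified Bessel function. Since $D$ increases with $y$, applying $T$ multiplies this bound by at most $y$. We insert these estimates in $j_h$ and $j_0$ and use (\ref{lemma}) and (\ref{Z}). The kernel has modulus at most 1, so $\delta$ again contributes at most $\Delta$. Hence
\begin{eqnarray}
\nonumber
&&\left|H_\kappa-S\Fh-i\ell\left(\Fh\Fm+|\Fh|^2/\sigma\right)\right|\le\Delta\\
\label{finite}
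&&\quad+\,|\Fh|\int_0^\infty\!\!dt\,p(t)\int_0^\infty\!\frac{dy}{\ell}\,e^{-y/\ell}\,(|S'|+fy)\,D.\qquad
\end{eqnarray}
The integral converges for $\kappa>2f\sqrt\beta$ and $f\ell<\sqrt\beta$, because $I_0(x)\le e^x$ and $2\sqrt{t(y+\beta t)}\le2\sqrt\beta\,t+y/\sqrt\beta$. For surface emitters and $n=2$ it can be done in closed form:
\begin{equation}
\frac{|H_\kappa-S\Fh|}{|S\Fh|}\le\frac{2\Omega}{\kappa}+\left(1-\frac{4\beta f^2}{\kappa^2}\right)^{-3/2}-1.
\end{equation}
The kernel need only be broad compared with the line, whose fine structure does not have to be resolved. Moreover, closing the contour of (\ref{proj}) in the lower half plane shows that $\mathcal{K}$ annihilates any polynomial background of degree up to $n-2$.

When the emitters are deep, $\eta$ is not small and (\ref{Delta}) gives little information. In this case $Q$ can be suppressed by the geometry familiar from section topography. Let $x$ be the coordinate perpendicular to $\vect{s}_0$ in the scattering plane. Confine the beam to the strip $0<x<d$, and collect the signal from that strip only, so that $w$ is set to zero outside it. Equations (\ref{initial}) and (\ref{sum}) are unchanged. So are (\ref{balN}) and (\ref{cN}), because the strip is invariant along $\vect{s}_0$.

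The operator $T$ does not move the support of a field in $x$, whereas $W(t)$ shifts it by $t\sin2\theta_B$, with $\theta_B$ the Bragg angle. By (\ref{dyson}), $g(t)$ therefore vanishes inside the strip for $t>d/\sin2\theta_B$, to all orders of scattering. We have $\bar M=\int\langle g,g\rangle_w\,dt$, $w\le1/\gamma_0\ell$ and $\|g\|\le\|v\|$. With (\ref{cN}) it follows that
\begin{equation}
\label{strip}
0\le Q\le(1+\eta)^2\,\frac{|\Fh|^2}{\mu\ell}\,\frac{d}{\sin2\theta_B}.
\end{equation}
Measurements $G_1$ and $G_2$ at two exit angles, with mean paths $\ell_1\ne\ell_2$, then give
\begin{equation}
S\Fh=\frac{\ell_2G_1-\ell_1G_2}{\ell_2-\ell_1}+O(d).
\end{equation}
This holds at any depth, in either geometry and uniformly in the deformation. It is demanding in practice: the strip must be narrow compared with $1/f$, yet wider than the Fresnel zone for Eqs.~(\ref{TT}) to apply.

These results are exact within the two-beam equations and the dipole yield (\ref{yield}). In an experiment the kernel must fit between neighboring lines, the reflectivity must be known on an absolute scale, and the layer that is probed must have the structure of the bulk. With several emitters per cell, the phase is referred to their substructure through $S$. For deep emitters under a wide beam we obtain only the real part exactly. We have not tested the method on measured or simulated data.

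We have shown that the complex structure factor is the initial value of a causal response, and that neither defects nor multiple scattering alter this value. A linear projection of the hologram recovers its real part for emitters at any depth. Subtracting the measured reflectivity from a surface-sensitive yield, or narrowing the beam, recovers the imaginary part as well, with explicit errors. The holographic analysis, which gave a sign in the kinematic approximation, thus gives modulus and phase in the dynamical theory, and it applies to imperfect crystals for which no line shape is available to fit.

\end{document}
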